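\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\qe}{\mathfrak q}
\newcommand{\ii}{\mathrm i}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\bT}{\mathbb T}
\newcommand{\hP}{\widehat P}
\newcommand{\hS}{\widehat S}
\newcommand{\hD}{\widehat D}
\newcommand{\inst}{\mathrm{inst}}

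\begin{document}

\title[Elliptic CM, Taub--NUT, and the quantum theta function]{Elliptic Calogero--Moser system,\\ instantons on Taub--NUT,\\ and the quantum theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krichever's solution of the classical $N$-body elliptic Calogero--Moser system consists of a spectral curve and a Riemann theta function, whose zeros are the positions of the particles. Grekov and Nekrasov quantized the curve. We quantize the theta function, for every $N$. It becomes the partition function of $U(N)$ $\mathcal N=2^*$ theory on Taub--NUT space, a difference operator in the Coulomb parameters. We prove that this operator shifts the level of the Calogero--Moser wave function and multiplies it by a product of Jacobi theta functions of the positions. This gives the position operators in the energy representation, explicitly in terms of the Nekrasov--Shatashvili superpotential, and commuting Hamiltonians for the dual system. The identity also holds in $K$-theory, where it is a Pieri rule for the non-stationary Ruijsenaars function. Rank one crossed instantons on the same space produce the quantum curve, as Grekov and Nekrasov conjectured.
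\end{abstract}

\maketitle

\section{Elliptic Calogero--Moser system}

Fix $N\ge1$ and a nome $\qe=e^{2\pi\ii\tau}$. Write the positions of the particles as $x_\alpha=e^{2\pi\ii z_\alpha}$, $\alpha=1,\dots,N$, and put
\begin{equation}
x_{\alpha+N}=\qe\,x_\alpha,\qquad \qe_\alpha=x_{\alpha+1}/x_\alpha,\qquad\text{so that}\quad \qe_1\cdots\qe_N=\qe .
\end{equation}
The quantum elliptic Calogero--Moser (eCM) Hamiltonian with Planck constant $\ve$ and mass $m$ is
\begin{equation}\label{eq:H}
\hat H=\frac{\ve^2}{2}\sum_{\alpha=1}^N\Big(x_\alpha\frac{\partial}{\partial x_\alpha}\Big)^2-m(m+\ve)\sum_{\alpha=1}^N\ \sum_{\beta>\alpha}\frac{x_\alpha x_\beta}{(x_\alpha-x_\beta)^2},
\end{equation}
where $\beta$ runs over all integers greater than $\alpha$. Up to the factor $\ve^2/4\pi^2$ and an additive function of $\tau$, this is
\[
-\frac12\sum_\alpha\frac{\partial^2}{\partial z_\alpha^2}+g(g-1)\sum_{\alpha<\beta}\wp(z_\alpha-z_\beta),\qquad g=1+\frac m\ve .
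\]

\subsection{Theta-function solution of eCM}
A configuration of particles is encoded by
\begin{equation}\label{eq:Theta}
\Theta(u)=\prod_{\alpha=1}^N\prod_{n\ge0}\Big(1-\qe^n\frac u{x_\alpha}\Big)\Big(1-\qe^{n+1}\frac{x_\alpha}u\Big)=\sum_{k\in\BZ}\Theta_k\,u^k .
\end{equation}
By the triple product identity,
\begin{equation}\label{eq:triple}
\Theta(u)=\frac1{(\qe;\qe)_\infty^N}\sum_{l\in\BZ^N}\ \prod_{\alpha=1}^N\Big(-\frac u{x_\alpha}\Big)^{l_\alpha}\qe^{\,l_\alpha(l_\alpha-1)/2}.
\end{equation}
Since $\Theta_{k+N}=(-1)^N\qe^k\Theta_k/(x_1\cdots x_N)$, the ratios $\Theta_1/\Theta_0,\dots,\Theta_N/\Theta_0$ determine the zeros of $\Theta$, which are the positions.

Krichever \cite{Kr} solved the classical system in two steps. The first is the spectral curve, which gives the action variables $a$ and a period matrix $B(a)$. The second recovers the positions from the actions and the angles $p$. In the form given in \cite{BMMM} it reads
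\begin{equation}\label{eq:Krichever}
\Theta(u)=c\sum_{l\in\BZ^N}(-u)^{|l|}\exp\big(\pi\ii\; l\cdot B(a)\,l+l\cdot p\big),\qquad |l|=l_1+\dots+l_N,
\end{equation}
with $c$ independent of $u$.

Grekov and Nekrasov \cite{GN} quantized the first step. They conjectured that the sum over $l\in\BZ$ in the spectral curve counts fluxes on Taub--NUT space. Here we quantize the second step (Theorems \ref{thm:main} and \ref{thm:stat}). The sum over $l\in\BZ^N$ in \eqref{eq:Krichever} also turns out to count fluxes on Taub--NUT, and the same geometry accounts for their conjecture (Proposition \ref{prop:crossed}). All series below are formal.

\section{Partitions, characters, and partition functions}

A partition $\lambda$ is identified with the set of boxes $(i,j)$, $i\geq 1$, $1\le j\le\lambda_i$. For an $N$-tuple $\lambda=(\lambda^1,\dots,\lambda^N)$, Coulomb parameters $a=(a_1,\dots,a_N)$ and $q_1=e^{\ve_1}$, $q_2=e^{\ve_2}$, put
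\[
A=\sum_\alpha e^{a_\alpha},\qquad K=\sum_\alpha e^{a_\alpha}\sum_{(i,j)\in\lambda^\alpha}q_1^{i-1}q_2^{j-1},
\]
\begin{equation}\label{eq:Tchar}
\sT_\lambda(a;\ve_1,\ve_2)=AK^*+q_1q_2A^*K-(1-q_1)(1-q_2)KK^* ,
\end{equation}
where $*$ inverts the exponentials. This is the cotangent character of the instanton moduli space at a fixed point \cite{Nek,NY}. It is a sum of $2N|\lambda|$ terms $e^w$, and the weights come in pairs $w$, $\ve_1+\ve_2-w$.

Its orbifold version $\sL_\mu(a;\ve,\kappa)$ is the part of
\[
\sT_\mu\big((a_\alpha+\alpha\kappa/N)_\alpha\,;\ \ve,\ \kappa/N\big)
\]
in which $\kappa$ has an integer coefficient. It has $2|\mu|$ weights, each of the form $a_{\alpha\beta}+i\ve+j\kappa$ with $i,j\in\BZ$. Here $a_{\alpha\beta}=a_\alpha-a_\beta$.

For a sum of exponentials write $\langle\sum e^w\rangle=\prod f(w)$, where
\begin{equation}\label{eq:f}
f(w)=\frac{w+m}{w}\quad\text{(rational case)},\qquad f(w)=\frac{\sinh\frac{w+m}2}{\sinh\frac w2}\quad\text{($K$-theoretic case)}.
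\end{equation}
The $\mathcal N=2^*$ partition functions without and with the regular surface defect are
\begin{align}
Z(a;\ve_1,\ve_2)&=\sum_\lambda\qe^{|\lambda|}\,\langle\sT_\lambda(a;\ve_1,\ve_2)\rangle,\\
\Psi^{\inst}(a;\ve,\kappa)&=\sum_\mu\qe^{\mu}\,\langle\sL_\mu(a;\ve,\kappa)\rangle,\qquad \qe^\mu=\prod_{\alpha}\prod_{(i,j)\in\mu^\alpha}\qe_{\alpha+j-1}.
\end{align}
The \emph{wave function of level $\kappa$} is
\[
\Psi_\kappa=x^{-a/\ve}\,\Psi^{\inst}(a;\ve,\kappa),\qquad x^{-a/\ve}=\prod_\alpha x_\alpha^{-a_\alpha/\ve}.
\]
In the $K$-theoretic case it is, up to normalization, Shiraishi's non-stationary Ruijsenaars function \cite{Sh}. In the rational case it solves the non-stationary eCM equation. Precisely, let $N\ge2$ and
\[
\Delta=\prod_{\alpha=1}^N\prod_{\beta>\alpha}(1-x_\beta/x_\alpha),\qquad \varphi_\kappa=\Delta^g\,\Psi_\kappa .
\]
The main theorem of Negu\c t \cite{Neg}, written in our variables, is
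\begin{equation}\label{eq:Negut}
\big(\ve\kappa\,\qe\partial_\qe+\hat H\big)\varphi_\kappa=\tfrac12a^2\,\varphi_\kappa ,\qquad a^2=\sum_\alpha a_\alpha^2,
\end{equation}
with $\partial_\qe$ taken at fixed $x_1,\dots,x_N$.

Finally, for $n\in\BZ$ let
\[
\Sigma_n=\{(i,j)\in\BZ^2:\ i,j\ge1,\ i+j\le n\}\ \cup\ \{(i,j)\in\BZ^2:\ i,j\le0,\ i+j>n\},
\]
a set of $n(n-1)/2$ points. For $l\in\BZ^N$ define
\begin{equation}\label{eq:Nl}
\sN_l(a;\ve,\kappa)=\sum_{\alpha>\beta}\ \sum_{(i,j)\in\Sigma_{l_\alpha-l_\beta}}\Big(e^{a_{\alpha\beta}+i\ve+j\kappa}+e^{\ve-a_{\alpha\beta}-i\ve-j\kappa}\Big).
\end{equation}

\section{Instantons on Taub--NUT}\label{sec:TN}

Let $S=\BP^1\times\BP^1$, with affine coordinates $s,t$, and put
\[
D=\{t=0\},\qquad S_\infty=\{s=\infty\}\cup\{t=\infty\}.
\]
Let $\pi:\hS\to S$ be the blow-up of the origin, $C$ the exceptional curve, and $\hD$ the proper transform of $D$. Give $s,t$ the weights $\ve,\kappa$. There are two fixed points in $\hS\setminus S_\infty$. One is the \emph{nut} $o$, with local coordinates $(s/t,\,t)$. The other is $o'=C\cap\hD$, with local coordinates $(s,\,t/s)$.

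The complement of $\hD\cup S_\infty$ is the chart $\BC^2$ at $o$. We regard it as Taub--NUT space, with holomorphic moment map $s$. A generic fibre of $s$ is a cylinder ending on $\hD$ and on $\{t=\infty\}$, and $C$ is a cigar running from the nut to $o'$.

A \emph{framed parabolic sheaf} on $S$ is a chain of torsion-free sheaves of rank $N$,
\[
\cF=\big(F_N(-D)\subset F_1\subset\dots\subset F_N\big),
\]
together with an identification, over $S_\infty$, with the standard chain $\cF^\varnothing$ given by
\[
F_c^\varnothing=\cO^{\oplus c}\oplus\cO(-D)^{\oplus(N-c)}.
\]
On $\hS$ we use $\hD$ in place of $D$. The discrete invariants are $d=(d_1,\dots,d_N)$ and, on $\hS$, the integer $k$:
\[
d_c=\chi(F_c^\varnothing)-\chi(F_c),\qquad c_1(F_c)=c_1(F_c^\varnothing)-kC .
\]
The number $k$ does not depend on $c$, since $F_c/F_{c-1}$ has rank one on $\hD$. Denote the moduli spaces by $P_d$ and $\hP_{k,d}$. The torus $\bT$ of rank $N+2$ acts on both, with weights $a_\alpha$ on the framing.

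The varieties $P_d$ are the affine Laumon spaces. Their fixed points are the $N$-tuples $\mu$ with $\qe^\mu=\qe^d:=\prod_c\qe_c^{d_c}$, and the cotangent characters are $\sL_\mu(a;\ve,\kappa)$ \cite{FR,Neg}.

\begin{lemma}\label{lem:fixed}
The spaces $\hP_{k,d}$ are smooth and quasi-projective. Their fixed points are labelled by triples $(l,\lambda,\mu)$, where $l\in\BZ^N$, and $\lambda,\mu$ are $N$-tuples of partitions sitting at $o$ and $o'$. At such a point $k=|l|$,
\begin{equation}\label{eq:weight}
\Big(-\frac u{x_{N+1}}\Big)^k\qe^d=\qe^{|\lambda|}\,\qe^\mu\prod_\alpha\Big(-\frac u{x_\alpha}\Big)^{l_\alpha}\qe^{\,l_\alpha(l_\alpha-1)/2},
\end{equation}
and the cotangent character is
\begin{equation}\label{eq:cot}
\sN_l(a;\ve,\kappa)+\sT_\lambda(a+\kappa l;\ve-\kappa,\kappa)+\sL_\mu(a+\ve l;\ve,\kappa-\ve).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:A}.

Instantons on Taub--NUT with generic holonomy are described holomorphically by framed bundles on $\hS$ with a flag along $\hD$, see \cite{CH}. Accordingly, we \emph{define} their moduli space $M^{TN}\subset\bigsqcup\hP_{k,d}$ to be the open set where all $F_c$ are locally free near $\hD$. Its fixed points are those with $\mu=\varnothing$.

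A fixed sheaf of flux $l$ has Coulomb parameters $a$ at the framing, $a+\kappa l$ at the nut, and $a+\ve l$ at the far end of the cigar. So the two ends of the cylinders carry different parameters, and the partition function is naturally an operator. We record the difference by $e^{\ve l\cdot\partial_a}$, which multiplies $x^{-a/\ve}$ by the factor $x^{-l}$ of \eqref{eq:weight}. Summing over the fixed points of $M^{TN}$ gives the \emph{Taub--NUT partition function}
\begin{equation}\label{eq:T}
T_\kappa(u)=\sum_{l\in\BZ^N}(-u)^{|l|}\,\qe^{\sum_\alpha l_\alpha(l_\alpha-1)/2}\;\langle\sN_l(a;\ve,\kappa)\rangle\;Z(a+\kappa l;\ve-\kappa,\kappa)\;e^{\ve l\cdot\partial_a}.
\end{equation}
It does not involve the positions $x_\alpha$.

\section{Quantum theta function}\label{sec:main}

Our main result is the quantum form of \eqref{eq:Krichever}.

\begin{theorem}\label{thm:main}
For every $N\ge1$, in both the rational and the $K$-theoretic case,
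\begin{equation}\label{eq:main}
\boxed{\ T_\kappa(u)\,\Psi_{\kappa-\ve}=\Theta(u)\,\Psi_\kappa\ }
\end{equation}
Explicitly, as an identity of series in $\qe_1,\dots,\qe_N$ for each power of $u$,
\begin{multline}\label{eq:explicit}
\sum_{l\in\BZ^N}\prod_\alpha\Big[\Big(-\frac u{x_\alpha}\Big)^{l_\alpha}\qe^{\,l_\alpha(l_\alpha-1)/2}\Big]\,\langle\sN_l(a;\ve,\kappa)\rangle\,Z(a+\kappa l;\ve-\kappa,\kappa)\,\Psi^{\inst}(a+\ve l;\ve,\kappa-\ve)\\
=\Theta(u)\,\Psi^{\inst}(a;\ve,\kappa).
\end{multline}
\end{theorem}

The proof occupies Appendix \ref{app:A} and does not use \eqref{eq:Negut}.

Let $\mathbb F$ be the field of rational functions of $a,\ve,\kappa,m$, or of the exponentials of their halves in the $K$-theoretic case. Let $\cA$ be the algebra of power series in $\qe$ whose coefficients are finite sums $\sum_lc_l\,e^{\ve l\cdot\partial_a}$ with $c_l\in\mathbb F$. It acts on
\[
\cM=x^{-a/\ve}\;\mathbb F[[\qe_1,\dots,\qe_{N-1}]][x_1^{\pm1},\dots,x_N^{\pm1}][[\qe]]
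\]
and commutes with multiplication by series that do not depend on $a$. We shall use the following remark.

\smallskip
$(\ast)$ \emph{Suppose that $\Phi\in\cM$ equals $x^{-a/\ve}(1+\dots)$ at $\qe=0$, the dots being terms of positive degree in $\qe_1,\dots,\qe_{N-1}$. Then the shifts $e^{\ve l\cdot\partial_a}\Phi$ have distinct leading monomials. Hence the coefficients of $R\in\cA$ are recovered from $R\Phi$ by a triangular system with ones on the diagonal.}
\smallskip

Write $T_\kappa(u)=\sum_kT_{\kappa,k}u^k$. Then $T_{\kappa,k}\in\cA$, and $T_{\kappa,0}=1+O(\qe)$ is invertible.

\begin{corollary}\label{cor:dual}
The operators $T_{\kappa,k}T_{\kappa,0}^{-1}$ commute with one another, and
\[
T_{\kappa,k}T_{\kappa,0}^{-1}\,\Psi_\kappa=\frac{\Theta_k}{\Theta_0}\,\Psi_\kappa .
\]
Moreover, $T_\kappa(u)T_{\kappa-\ve}(v)=T_\kappa(v)T_{\kappa-\ve}(u)$.
\end{corollary}

\begin{proof}
The coefficient of $u^0$ in \eqref{eq:main} gives $\Psi_{\kappa-\ve}=\Theta_0\,T_{\kappa,0}^{-1}\Psi_\kappa$. Substituting this into the coefficient of $u^k$ gives the eigenvalue equation. The eigenvalues do not depend on $a$, so the commutators annihilate $\Psi_\kappa$, and they vanish by $(\ast)$. In the same way, both sides of the last relation send $\Psi_{\kappa-2\ve}$ to $\Theta(u)\Theta(v)\Psi_\kappa$.
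\end{proof}

\section{Stationary limit and dual Hamiltonians}\label{sec:stat}

In this section $N\ge2$ and $f$ is rational. The usual eCM system is reached at $\kappa=0$. There the operator \eqref{eq:T} simplifies: a single function, the twisted superpotential of \cite{NS}, replaces all the shifted partition functions.

\begin{theorem}\label{thm:stat}
The limits
\[
W(a)=\lim_{\kappa\to0}\ve\kappa\log Z(a;\ve,\kappa),\qquad \psi=\lim_{\kappa\to0}\frac{\varphi_\kappa}{Z(a;\ve-\kappa,\kappa)},\qquad \varphi_{-\ve}=\lim_{\kappa\to0}\varphi_{\kappa-\ve}
\]
exist coefficientwise, and $\hat H\psi=\big(\frac12a^2-\qe\partial_\qe W\big)\psi$. Define $\cT(u)=\sum_k\cT_ku^k$ by
\begin{equation}\label{eq:calT}
\cT(u)=\sum_{l\in\BZ^N}(-u)^{|l|}\,\qe^{\sum_\alpha l_\alpha(l_\alpha-1)/2}\;n_l(a)\;\exp\Big(\frac1\ve\,l\cdot\frac{\partial W}{\partial a}\Big)\;e^{\ve l\cdot\partial_a},
\end{equation}
\[
n_l(a)=\prod_{\alpha>\beta}\ \prod_{(i,j)\in\Sigma_{l_\alpha-l_\beta}}\Big(1-\frac{m(m+\ve)}{(a_{\alpha\beta}+i\ve)(a_{\alpha\beta}+(i-1)\ve)}\Big).
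\]
Then
\begin{equation}\label{eq:stat}
\Theta(u)\,\psi=\cT(u)\,\varphi_{-\ve},\qquad\qquad \frac{\Theta_k}{\Theta_0}\,\psi=\cT_k\cT_0^{-1}\,\psi ,
\end{equation}
and the operators $\cT_k\cT_0^{-1}$ commute with one another.
\end{theorem}

The formula for the energy is the one of Nekrasov and Shatashvili. The new statement is \eqref{eq:stat}. It shows that the eCM eigenfunctions are bispectral: the $N$ difference operators $\cT_k\cT_0^{-1}$, $k=1,\dots,N$, are Hamiltonians of the dual system, and their eigenvalues determine the positions. Equivalently, they are the position operators in the representation where the energy is diagonal.

The same operators give matrix elements between the states of the system on a circle. Let $g>0$ be irrational and $\rho_\alpha=\frac{N+1}2-\alpha$. For $\nu\in\BZ^N$ put
\[
a(\nu)=-\ve(\nu+g\rho),\qquad J_\nu=x^{-g\rho}\Delta^{-g}\,\psi\big|_{a=a(\nu)},
\]
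and write $\cT_k\cT_0^{-1}=\sum_lc_{k,l}(a)\,e^{\ve l\cdot\partial_a}$. Call $\nu$ dominant if $\nu_1\ge\dots\ge\nu_N$.

\begin{corollary}\label{cor:ff}
These specializations are well defined. For dominant $\nu$, the series $J_\nu$ is a symmetric deformation of the Jack polynomial, $x^{g\rho}\Delta^gJ_\nu$ is the perturbative eCM eigenstate labelled by $\nu$, and
\[
\frac{\Theta_k}{\Theta_0}\,J_\nu=\sum_{l:\ \nu-l\ \mathrm{dominant}}c_{k,l}\big(a(\nu)\big)\,J_{\nu-l}.
\]
\end{corollary}

Both statements are proved in Appendix \ref{app:B}.

\section{Crossed instantons and the quantum Krichever curve}

We now use the notation of \cite{GN}. The physical $U(N)$ theory lives on $\BC^2_{12}$, an auxiliary $U(1)$ theory lives on $\BC^2_{34}$, and $\ve_1+\ve_2+\ve_3+\ve_4=0$. Let $\mathfrak M^+(\mathsf w)$ be Nekrasov's moduli space of crossed instantons \cite{N3,AKL}, where $\mathsf w$ is the weight of the auxiliary framing line. Its partition function, normalized by that of the physical theory, is the $qq$-character $\cY_{\ve_2}(\mathsf w)$. The limit $\ve_2\to0$ is the polynomial $\cY(\mathsf w)$ of \cite{GN}.

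Replace $\BC^2_{34}$ by Taub--NUT, with $\kappa=\ve_3$ and $\ve=\ve_3+\ve_4$, and let the physical spacetime pass through the nut. In rank one, a point of $M^{TN}$ is a sheaf $I(-lC)$, where $I$ is the ideal of a finite subscheme of the chart at $o$. The line bundle $\cO(-lC)$ is trivial on this chart, with generator $t^l$. So the flux does not change the way the two families of instantons meet, and it shifts the weight of the framing line by $l\ve_3$. We therefore define the moduli space of crossed instantons on $\mathbb R^4\times$Taub--NUT as
\[
\mathfrak M^+_{TN}=\bigsqcup_{l\in\BZ}\mathfrak M^+(\mathsf w+l\ve_3).
\]
We weight its components by the rule of Section \ref{sec:TN}.

\begin{proposition}\label{prop:crossed}
The normalized partition function of $\mathfrak M^+_{TN}$ is
\[
T^+(u)=\sum_{l\in\BZ}(-u)^l\,\qe^{\,l(l-1)/2}\;\cY_{\ve_2}(\mathsf w+l\ve_3)\;e^{l(\ve_3+\ve_4)\partial_{\mathsf w}} .
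\]
For $\ve_2\to0$, $\ve_1=\hbar$, $\ve_3=-\hbar n$ it is the quantum Krichever curve of \cite{GN}:
\[
T^+(1)\,\mathcal X(\mathsf w+\hbar)=-(\cY\star\mathcal X)(\mathsf w).
\]
Exchanging $\ve_3$ and $\ve_4$ gives $\cY\star\mathcal Z$ in the same way.
\end{proposition}

\begin{proof}
By \eqref{eq:weight} in rank one, the flux $l$ has weight $(-u)^l\qe^{l(l-1)/2}e^{l\ve\partial_{\mathsf w}}$, and $\sN_l=0$. This gives the first formula. In the limit, $\ve_3+\ve_4=-\hbar$. Replacing $l$ by $l+1$ turns $T^+(1)\mathcal X(\mathsf w+\hbar)$ into
\[
-\sum_l(-1)^l\qe^{\,l(l+1)/2}\,\cY\big(\mathsf w-\hbar n(l+1)\big)\,\mathcal X(\mathsf w-\hbar l),
\]
which is $-\cY\star\mathcal X$ by definition.
\end{proof}

At $\hbar=0$ the shift operator disappears, and $T^+(u)$ becomes the Fourier series $\mathfrak R$ of Krichever's spectral curve. This is the interpretation conjectured in \cite{GN}. The two shifts in the quantum curve are the weights of the flux line bundle at the two ends of the cigar.

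\section{Discussion: gauge theory and integrable system}

Duality between positions and action variables was studied from the gauge theory side in \cite{FGNR}. Braden, Marshakov, Mironov and Morozov \cite{BMMM} proposed the ratios of the Fourier modes of \eqref{eq:Krichever} as classical dual Hamiltonians. Their quantization has been an open problem. Koroteev and Shakirov \cite{KS} introduced a different family of ratios $\mathcal O_0^{-1}\mathcal O_k$, whose relation to duality is discussed in \cite{MMZ}. Theorem \ref{thm:stat} quantizes the theta-function ratios themselves, for the eCM system with any number of particles, and identifies their eigenfunctions.

Equation \eqref{eq:explicit} has the shape of a blow-up formula of Nakajima and Yoshioka \cite{NY}. Such formulas with a surface defect were proposed by Nekrasov and by Jeong and Nekrasov \cite{NekB,JN}. For $\mathfrak{sl}_2$, Bershtein, Feigin and Trufanov \cite{BFT} derived them from the coset construction and the AGT correspondence, including a relation on the torus. The rational case $N=2$ of Theorem \ref{thm:main} should be attributed to them. We know of no earlier proof for $N\ge3$ or in $K$-theory.

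Without a defect, the blow-up formula for the $\chi_y$-genus is due to Kuhn, Leigh and Tanaka \cite{KLT}, who use wall-crossing. We borrow their way of fixing the universal factor by a limit of the equivariant parameters. The rest of our proof is different. It lifts to equivariant integrals the cut-and-paste argument that Li and Qin \cite{LQ} used for Hodge polynomials, and that Kapranov \cite{Kap} developed for motivic series of bundles. Operator-valued sums of Nekrasov functions resembling \eqref{eq:T} appear as tau functions of quantum Painlev\'e equations \cite{BGM,BST}.

We have not treated the convergence of the series, or the comparison of $M^{TN}$ with solutions of the anti-self-duality equations. Crossed instantons on Taub--NUT are defined here only for an auxiliary theory of rank one.

\appendix

\section{Derivation of the main formula}\label{app:A}

The left side of \eqref{eq:explicit} is the fixed point sum over all $\hP_{k,d}$, by Lemma \ref{lem:fixed}. We show that its ratio to $\Psi^{\inst}$ does not depend on $a,\ve,\kappa$, and then compute the ratio in a limit. It suffices to treat the $K$-theoretic case. The rational case follows by scaling $a,\ve,\kappa,m$ to zero.

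\subsection{Proof of Lemma \ref{lem:fixed}}
Framed torsion-free sheaves $F_N$ on $\hS$ with given Chern classes have a fine quasi-projective moduli scheme, since $S_\infty$ is big and nef \cite{BM}. The remaining $F_c$ form a flag of quotients of $F_N|_{\hD}$, prescribed at $\hD\cap S_\infty$. Thus $\hP_{k,d}$ is a locally closed subscheme of a relative flag Quot scheme. It is a fine quasi-projective moduli scheme.

Parabolic sheaves are the same as torsion-free sheaves on the stack of $N$-th roots of $\hD$ \cite{BV}. If $\cD$ is the root divisor, then $F_c$ is the direct image of $\cF(c\cD)$, and
\[
\cF^\varnothing=\bigoplus_{\alpha=1}^N\cO(-\alpha\cD).
\]
The tangent space is $\mathrm{Ext}^1(\cF,\cF(-S_\infty))$, and the obstructions lie in $\mathrm{Ext}^2(\cF,\cF(-S_\infty))$ \cite{BS}. The sheaf $\cF$ is trivial on the line $t=\infty$, hence on a general line $t=\mathrm{const}$. On such a line $\cO(-S_\infty)$ and $\omega(S_\infty)$ have degree $-1$, where $\omega$ is the canonical bundle. So $\mathrm{Hom}(\cF,\cF(-S_\infty))=0$, and by Serre duality $\mathrm{Ext}^2=0$. Hence $\hP_{k,d}$ is smooth, with tangent character $-\chi(\cF,\cF(-S_\infty))$.

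A sheaf fixed by the framing torus is a sum of framed sheaves of rank one. The framing determines their double duals up to a multiple of $C$. So a $\bT$-fixed sheaf is
\[
\cF=\bigoplus_\alpha e^{a_\alpha}\,I_\alpha(-\alpha\cD-l_\alpha C),
\]
where $I_\alpha$ is given by monomial ideals $\lambda^\alpha$ at $o$ and $\mu^\alpha$ at $o'$. The chart of the stack at $o'$ is $[\BC^2/\BZ_N]$, with coordinates $s,\eta$, where $\eta^N=t/s$.

A box at $o$ adds one to every $d_c$. A box $(i,j)\in\mu^\alpha$ adds one to $d_c$ for $c\equiv\alpha+j-1$ modulo $N$. By Riemann--Roch, the flux $l_\alpha$ adds $l_\alpha(l_\alpha+1)/2$ to $d_c$ if $c\ge\alpha$, and $l_\alpha(l_\alpha-1)/2$ if $c<\alpha$. This proves \eqref{eq:weight}.

The $\alpha$-th line bundle is generated by $t^{l_\alpha}$ at $o$ and by $s^{l_\alpha}\eta^\alpha$ at $o'$. The difference between the characters for $\cF$ and for $\cF^{\vee\vee}$ is a sum of local terms at these two points. They are given by \eqref{eq:Tchar} and by its $\BZ_N$-invariant part. These are the last two terms of \eqref{eq:cot}.

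It remains to treat $\cF^{\vee\vee}$. The sheaves $\cO(-S_\infty)$ and $\cO(-D-S_\infty)$ on $S$ have no cohomology. For $n\le0$, the sheaf $\pi_*\cO(nC)$ is the $(-n)$-th power of the ideal of the origin, and $R^1\pi_*\cO(nC)=0$. For $n\ge0$, $\pi_*\cO(nC)=\cO$, and $R^1\pi_*\cO(nC)$ is spanned by the $s^{-i}t^{-j}$ with $i,j\ge1$, $i+j\le n$. Therefore
\[
\mathsf H_n:=H^1\big(\hS,\cO(nC-S_\infty)\big)=\sum_{(i,j)\in\Sigma_n}e^{-i\ve-j\kappa},\qquad H^1\big(\hS,\cO(nC-\pi^*D-S_\infty)\big)=e^\kappa\,\mathsf H_n .
\]
Let $\alpha>\beta$ and $n=l_\alpha-l_\beta$. The two sheaves of homomorphisms between the summands $\alpha$ and $\beta$ have direct images $\cO(nC)$ and $\cO(-\hD-nC)=\cO((1-n)C-\pi^*D)$ on $\hS$. Their contribution to the tangent space is
\[
e^{-a_{\alpha\beta}}\,\mathsf H_n+e^{a_{\alpha\beta}+\kappa}\,\mathsf H_{1-n}.
\]
The map $(i,j)\mapsto(1-i,1-j)$ takes $\Sigma_n$ onto $\Sigma_{1-n}$, so the dual character is the corresponding term of \eqref{eq:Nl}. \qed

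\smallskip
Counting the weights in \eqref{eq:cot} and comparing with \eqref{eq:weight}, we find at every fixed point
\begin{equation}\label{eq:dim}
\dim\hP_{k,d}=2|d|-k(k+1),\qquad\text{while}\qquad\dim P_d=2|d|.
\end{equation}

\subsection{A proper map to a cone}\label{sub:proper}
Let $\mathsf M(N,n)$ be the moduli space of framed torsion-free sheaves on the $(s,t^{1/N})$-plane. Then $P_d$ is a component of the fixed locus of $\BZ_N$ in $\mathsf M(N,|d|)$ \cite{FR}. The space $\mathsf M(N,n)$ is projective over the affine Uhlenbeck space, and this map remembers only the double dual and the cycle of singularities \cite{NY}.

Embed the Uhlenbeck space in a vector space $V$ by the ADHM invariants $\operatorname{tr}(B_{i_1}\cdots B_{i_r})$, $r\ge1$, and $JB_{i_1}\cdots B_{i_r}I$, $r\ge0$, with $r$ bounded. They have nonzero weights, and they do not change when a point is added at the origin. Replace $\bT$ by a finite cover. For any finite set of degrees $d$ we obtain a $\bT$-module $V$ with $V^\bT=0$ and proper equivariant maps $h:P_d\to V$, such that
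\begin{equation}\label{eq:h}
h(\cF')=h(\cF)\quad\text{if $\cF'\subset\cF$ and $\cF/\cF'$ is supported at the origin.}
\end{equation}

Fix $(k,d)$. The bundle $\cO(-C)$ is $\pi$-ample, so for large $r$ we have $R^1\pi_*F_c(-rC)=0$ on all of $\hP_{k,d}$, for $c=1,\dots,N$. The sheaves $G_c=\pi_*F_c(-rC)$ then form flat families, compatible with base change, with torsion-free fibres. Since $\pi^*D=\hD+C$, they satisfy
\[
G_N(-D)\subset G_1\subset\dots\subset G_N.
\]
This defines an equivariant morphism $\sigma:\hP_{k,d}\to P_{d'}$, with $d'$ determined by $k,d,r$. Note that $\sigma(\cF)$ and $\cF$ agree on $S\setminus0=\hS\setminus C$.

\begin{lemma}\label{lem:proper}
The morphism $\sigma$ is proper.
\end{lemma}

\begin{proof}
Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $L$. Let $\cF_L$ be an $L$-point of $\hP_{k,d}$ such that $\sigma(\cF_L)$ extends to an $R$-point $\cG$ of $P_{d'}$. Let $j:U\to\hS_R$ be the complement of the curve $C$ in the closed fibre. Glue $\cF_L$ to the restriction of $\cG$ to $(S\setminus0)_R$. This gives a chain of $R$-flat sheaves $F_c'$ on $U$ with torsion-free fibres. Put $F_c=j_*F_c'$.

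The complement of $U$ has codimension two in the regular scheme $\hS_R$. So $F_c$ lies in the reflexive hull of any torsion-free coherent extension of $F'_c$, and is coherent. It is torsion-free, hence flat over $R$. By left exactness, $F_c/\varpi F_c$ embeds in $j_*(F_c'/\varpi F_c')$, which is torsion-free on the closed fibre.

The inclusions between the $F'_c$ extend by functoriality. They stay injective on the closed fibre, being generically injective maps of torsion-free sheaves. The framing is that of $\cG$. We have extended $\cF_L$ to an $R$-point of $\hP_{k,d}$. Its image under $\sigma$ is $\cG$, because $P_{d'}$ is separated.
\end{proof}

We regard $\hP_{k,d}$ as a variety proper over $V$ by means of $h\circ\sigma$.

\subsection{Cutting out the origin}
Let $P_d^\circ\subset P_d$ be the open set of sheaves that are locally free at the origin of the root stack. Every $\cF\in\hP_{k,d}$ agrees on $S\setminus0$ with a unique $\cG\in P^\circ_{d-e}$, for some $e$. It is obtained by taking the double dual at the origin. Since $\chi(F_c^\varnothing)$ is the same on $S$ and on $\hS$ for $1\le c\le N$,
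\begin{equation}\label{eq:e}
e_c=\operatorname{length}(G_c/\pi_*F_c)+\operatorname{length}R^1\pi_*F_c ,
\end{equation}
where $G_c$ now denotes the terms of $\cG$. So $0\le e\le d$. Both $e$ and $k$ depend only on the restriction of $\cF$ to a neighbourhood of $C$.

Consider, over reduced base schemes, the triples $(\cG,\cF,\iota)$ with $\cG\in P^\circ_{d-e}$, $\cF\in\hP_{k,d}$, and $\iota$ an isomorphism of framed sheaves on $S\setminus0$. Since $\cG$ is locally free at the origin, $\iota$ extends uniquely to a map $\sigma(\cF)\to\cG$. This map is injective on fibres, so its cokernel is flat, and the cokernel is supported at the origin. Hence the triples are represented by a $\bT$-variety $Q_e$. It is the reduced fibre product, over $P_{d'}$, of $\hP_{k,d}$ and the relative Quot scheme of quotients of $\cG$ supported at the origin. It has three properties.

\smallskip
(a) \emph{The morphism $\bigsqcup_eQ_e\to\hP_{k,d}$ is bijective.} This is the existence and uniqueness of $\cG$.

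\smallskip
(b) \emph{The two maps $Q_e\to V$, through $\hP_{k,d}$ and through $P^\circ_{d-e}$, coincide.} This follows from \eqref{eq:h}.

\smallskip
(c) \emph{The morphism $Q_e\to P^\circ_{d-e}$ is Zariski locally trivial, with a fibre $\widehat Y_{k,e}$ that does not depend on $d$.} Indeed, the isotypic parts of $\cG|_\cD$ have generic rank one on $D$, by the framing. So the fibre of the universal sheaf at the origin is a sum of $N$ line bundles on $P^\circ_{d-e}$, one for each character of $\BZ_N$. Trivialize them on an affine open set $B$, and lift the generators to homogeneous sections. By Nakayama's lemma, this identifies $\cG$ with $\cF^\varnothing$ on a Zariski neighbourhood $\Omega$ of $\{0\}\times B$. Given a triple over $B$, keep $\cF$ over $\Omega$ and glue it to $\cF^\varnothing$, instead of $\cG$, away from the origin. This operation is invertible, and it preserves $k$ and $e$ by \eqref{eq:e}. It identifies $Q_e|_B$ with $B\times\widehat Y_{k,e}$, where $\widehat Y_{k,e}$ is the variety of triples with $\cG=\cF^\varnothing$.

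\smallskip
The same construction applies to $P_d$, with $\sigma$ the identity. Call the resulting fibres $Y_e$. Then $Y_0$ is a point.

\subsection{From classes of varieties to partition functions}
Let $E_n\to B_n=(\BP^n)^{N+2}$ be the standard $\bT$-torsor. For a $\bT$-variety $X$ write $X_n=E_n\times^\bT X$. The torsor is Zariski locally trivial, so (a), (b), (c) persist after this operation. A bijective morphism of complex varieties is a piecewise isomorphism. Thus, in the Grothendieck group of varieties over $V_n$,
\[
[(\hP_{k,d})_n]=\sum_e[\widehat Y_{k,e}]\,[(P^\circ_{d-e})_n],\qquad [(P_d)_n]=\sum_e[Y_e]\,[(P^\circ_{d-e})_n].
\]
The sums are finite. Eliminating $P^\circ$, we get a relation between smooth varieties that are proper over $V_n$:
\begin{equation}\label{eq:motivic}
\sum_e[Y_e]\,[(\hP_{k,d-e})_n]=\sum_e[\widehat Y_{k,e}]\,[(P_{d-e})_n].
\end{equation}

We use the Hirzebruch class of Brasselet, Sch\"urmann and Yokura \cite{BSY}. It is a homomorphism from the Grothendieck group of varieties over $V_n$ to the Borel--Moore homology $H_*(V_n;\mathbb Q)[y]\cong H^*(B_n;\mathbb Q)[y]$, with two properties.
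\begin{itemize}
\item Multiplication by the class of a variety $Y$ becomes multiplication by the polynomial $\chi_y(Y)$.
\item A smooth variety, proper over $V_n$, is sent to the push-forward of
\[
\prod_\xi\frac{\xi\,(1+ye^{-\xi})}{1-e^{-\xi}},
\]
where $\xi$ runs over the Chern roots of its tangent bundle.
\end{itemize}

Apply this to \eqref{eq:motivic}. The tangent bundle of $B_n$ contributes a common factor with constant term a power of $1+y$, which we cancel. What remains is, for every $n$, the restriction to $B_n$ of a relation between equivariant push-forwards to $V$. So that relation holds in the completed ring $H^*_\bT(V)[y]$.

Since $V^\bT=0$, we may divide by the Euler class of $V$ and apply the localization formula. Put $y=-e^m$. Each smooth variety $X$ then contributes
\[
\sum_{\text{fixed points}}\ \prod_w\frac{1-e^{w+m}}{1-e^w}=\sum_{\text{fixed points}}e^{\frac m2\dim X}\prod_wf(w),
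\]
where $w$ runs over the cotangent weights. By \eqref{eq:dim}, the factors $e^{\frac m2\dim X}$ only rescale the $\qe_c$ and multiply the series for each $k$ by a constant. The series $\sum_e\chi_y(Y_e)\qe^e$ has constant term $1$ and is invertible. We conclude that
\begin{equation}\label{eq:rigid}
\text{left side of \eqref{eq:explicit}}\ =\ \Xi\cdot\Psi^{\inst}(a;\ve,\kappa),
\end{equation}
where the coefficients of the series $\Xi$ depend on $m$ but not on $a,\ve,\kappa$.

\subsection{The universal factor}
Fix a power of $u$ and an order in $\qe_1,\dots,\qe_N$. Only finitely many weights occur in \eqref{eq:rigid} up to this order. Choose real parameters with
\[
|a_{\alpha\beta}|\gg\kappa\gg\ve>0\qquad(\alpha\ne\beta),
\]
and scale them to infinity at fixed $m$. Then $f(w)$ tends to $e^{\pm m/2}$, according to the sign of $w$.

The weights of $\sN_l$ and of $\sT_\lambda(a+\kappa l;\ve-\kappa,\kappa)$ come in pairs $w$, $\ve-w$. Either $w$ involves some $a_{\alpha\beta}$ with $\alpha\ne\beta$, or it is a weight of a single diagram $\lambda^\alpha$. In the second case the arm and leg formula for \eqref{eq:Tchar} shows that the coefficient of $\kappa$ in $w$ is a hook length up to sign, so it is not zero. In both cases $w$ and $\ve-w$ have opposite signs. Hence
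\[
\langle\sN_l\rangle\to1,\qquad Z(a+\kappa l;\ve-\kappa,\kappa)\to\sum_\lambda\qe^{|\lambda|}=(\qe;\qe)_\infty^{-N}.
\]

A weight $a_{\alpha\beta}+i\ve+j\kappa$ of $\sL_\mu(a;\ve,\kappa)$ corresponds to the weight
\[
a_{\alpha\beta}+(l_\alpha-l_\beta+i-j)\ve+j\kappa
\]
of $\sL_\mu(a+\ve l;\ve,\kappa-\ve)$. The two have the same sign if $\alpha\ne\beta$ or $j\ne0$, and otherwise they are equal. So all the series $\Psi^{\inst}$ in \eqref{eq:rigid} have the same limit. This limit has constant term $1$ and cancels. By \eqref{eq:triple}, we are left with $\Xi=\Theta(u)$. This proves Theorem \ref{thm:main}. \qed

\section{Derivation of the stationary formulas}\label{app:B}

\subsection{Proof of Theorem \ref{thm:stat}}
Call a series \emph{regular} if none of its coefficients has a pole along $\kappa=0$. Write
\[
\varphi_\kappa=x^{-a/\ve}\sum\varphi_{n,b}\,\qe^nx^b,\qquad b\in\BZ^N,\quad |b|=0,
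\]
and grade the monomials by their total degree in $\qe_1,\dots,\qe_N$. Equation \eqref{eq:Negut} expresses
\begin{equation}\label{eq:div}
\big(\ve\kappa n-\ve\,a\cdot b+\tfrac12\ve^2b^2\big)\,\varphi_{n,b}
\end{equation}
through coefficients of lower degree. For $b\ne0$, the bracket is a nonzero polynomial in $a$ at every value of $\kappa$. For $b=0$ it is $\ve\kappa n$. So the coefficients have no pole along $\kappa=-\ve$, which means that $\varphi_{\kappa-\ve}$ is regular.

Put $e^\gamma=\sum_n\varphi_{n,0}\qe^n$ and $\phi=e^{-\gamma}\varphi_\kappa$. Then $\phi_{n,0}=\delta_{n,0}$, and
\begin{equation}\label{eq:phi}
(\ve\kappa\,\qe\partial_\qe+\hat H)\phi=\mathcal E\phi,\qquad \mathcal E=\tfrac12a^2-\ve\kappa\,\qe\partial_\qe\gamma .
\end{equation}
The components of \eqref{eq:phi} with $b=0$ determine the coefficients of $\mathcal E$ without any division. Those with $b\ne0$ determine $\phi_{n,b}$ after division by the bracket in \eqref{eq:div}. By induction on the degree, $\phi$ and $\mathcal E$ are regular. Hence so is $\kappa\gamma$.

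Multiply the coefficient of $u^0$ in \eqref{eq:main} by $e^{-\gamma}\Delta^g$:
\[
\big(e^{-\gamma}T_{\kappa,0}\big)\,\varphi_{\kappa-\ve}=\Theta_0\,\phi .
\]
Both $\varphi_{\kappa-\ve}$ and $\phi$ are regular. By $(\ast)$, so is the operator $e^{-\gamma}T_{\kappa,0}$. Its term with $l=0$ is $e^{-\gamma}Z(a;\ve-\kappa,\kappa)=1+O(\qe)$. Therefore
\[
\log Z(a;\ve-\kappa,\kappa)-\gamma\quad\text{is regular.}
\]

It follows that $\psi$ exists, and that it equals $\phi|_{\kappa=0}$ times an invertible series in $\qe$. It also follows that $\kappa\log Z(a;\ve-\kappa,\kappa)$ is regular. The substitution $\ve\mapsto\ve-\kappa$ is the identity on $\kappa=0$. So $W$ exists and equals $\lim\ve\kappa\gamma$. Now \eqref{eq:phi} at $\kappa=0$ is the eigenvalue equation for $\psi$.

By Taylor's formula,
\[
\frac{Z(a+\kappa l;\ve-\kappa,\kappa)}{Z(a;\ve-\kappa,\kappa)}\ \longrightarrow\ \exp\Big(\frac1\ve\,l\cdot\frac{\partial W}{\partial a}\Big).
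\]
Also $f(w)f(\ve-w)=1-\dfrac{m(m+\ve)}{w(w-\ve)}$, so $\langle\sN_l\rangle\to n_l$. Multiply \eqref{eq:main} by $\Delta^g/Z(a;\ve-\kappa,\kappa)$ and let $\kappa\to0$. This gives the first formula in \eqref{eq:stat}. The second formula and the commutativity follow as in Corollary \ref{cor:dual}. \qed

\subsection{Proof of Corollary \ref{cor:ff}}
The coefficients of $Z$ and $\Psi^{\inst}$ have denominators that are products of forms $a_{\alpha\beta}+i\ve+j\kappa$. Hence those of $\psi$, $W$ and $c_{k,l}$ are products of $\ve$ and of forms $a_{\alpha\beta}+i\ve$ with $\alpha\ne\beta$. These do not vanish at any $a(\nu)$, because $g$ is irrational.

The commuting eCM Hamiltonians $\hat H_1,\dots,\hat H_N$ have coefficients that are polynomials in the $\wp(z_\alpha-z_\beta)$ \cite{OS}. So they expand in powers of $\qe_1,\dots,\qe_N$, and their constant terms generate the symmetric polynomials in the $x_\alpha\partial_{x_\alpha}$. For generic $a$, the bracket in \eqref{eq:div} at $\kappa=0$ vanishes only for $b=0$. So $\hat H_j\psi$, which has the same $\hat H$-eigenvalue as $\psi$, is a multiple of $\psi$ by a series in $\qe$. This remains true at $a=a(\nu)$.

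At $\qe=0$ the Hamiltonians act triangularly on the monomials $x^{\nu+g\rho+b}$. The joint diagonal entry is the $S_N$-orbit of $\nu+g\rho+b$. As $g$ is irrational, the entry for $b=0$ differs from all the others. By induction on the order in $\qe$, a joint eigenfunction in $\cM|_{a=a(\nu)}$ whose value at $\qe=0$ has leading monomial $x^{\nu+g\rho}$ is therefore unique up to a series in $\qe$.

For dominant $\nu$, Komori and Takemura \cite{KT} construct such an eigenfunction in the form $x^{g\rho}\Delta^gJ$. Here $J$ is a power series in $\qe$ with symmetric Laurent polynomials as coefficients, and its constant term is the Jack polynomial. (They use $\Delta|_{\qe=0}$, which differs from $\Delta$ by an invertible symmetric series.) Hence $J_\nu$ is a multiple of $J$.

Specializing \eqref{eq:stat} gives the formula of the corollary, with the sum taken over all $l$. Its left side is symmetric. Since the Jack polynomials form a basis, it also has an expansion in the $J_{\nu'}$ with $\nu'$ dominant. Both expansions are finite at each order in $\qe$, and the $J_{\nu'}|_{\qe=0}$, $\nu'\in\BZ^N$, have distinct leading monomials. So the expansions coincide. \qed

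\section{Trigonometric and classical limits, and relation to earlier work}

At $\qe=0$ only $l\in\{0,1\}^N$ survive in \eqref{eq:T}, and the level drops out. Theorem \ref{thm:main} becomes
\[
\prod_\alpha\Big(1-\frac u{x_\alpha}\Big)\,\Psi(a)=\sum_{l\in\{0,1\}^N}(-u)^{|l|}\prod_{\substack{\alpha>\beta\\ l_\alpha=0,\ l_\beta=1}}f(a_{\alpha\beta})\,f(\ve-a_{\alpha\beta})\ \Psi(a+\ve l).
\]
This is the Pieri rule for Jack or Macdonald functions. Thus \eqref{eq:main} is its affine version, with the exterior powers replaced by the level one representations.

To see the classical limit, conjugate \eqref{eq:calT} by $e^{W/\ve^2}$. The factor $\exp(l\cdot\partial_aW/\ve)$ is replaced by
\[
\exp\Big(\frac{W(a)+\ve\,l\cdot\partial_aW-W(a+\ve l)}{\ve^2}\Big).
\]
Let $\mathsf F=W|_{\ve=0}$ be the instanton prepotential \cite{Nek,NO}. As $\ve\to0$ this factor tends to $\exp(-\frac12\,l\cdot\mathsf F''l)$, and
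\[
n_l\to\prod_{\alpha>\beta}\Big(1-\frac{m^2}{a_{\alpha\beta}^2}\Big)^{(l_\alpha-l_\beta)(l_\alpha-l_\beta-1)/2}.
\]
Replace $\ve\partial_a$ by $p$, and absorb into $p$ the terms linear in $l$. The symbol of $\cT(u)$ is then the sum in \eqref{eq:Krichever}, with
\[
2\pi\ii\;l\cdot B\,l=\log\qe\,\sum_\alpha l_\alpha^2+\sum_{\alpha>\beta}(l_\alpha-l_\beta)^2\log\Big(1-\frac{m^2}{a_{\alpha\beta}^2}\Big)-l\cdot\mathsf F''l .
\]
The three terms are the classical, one-loop and instanton parts of the matrix of effective couplings. By \cite{NO}, this is the period matrix of the eCM spectral curve. So \eqref{eq:stat} reduces to Krichever's formula.

Finally, at $\ve=0$ and fixed $\kappa$, the symbol of \eqref{eq:T} is a Fourier series of the self-dual functions $Z(a+\kappa l;-\kappa,\kappa)$. It has the form of the dual partition function of \cite{NO}, which was related to isomonodromic deformations on the torus in \cite{BDGT}.

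\end{document}
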